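\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\OpId}{\mathcal{I}}

\title{Matrix Completion with Adversarial Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a random fraction $p$ of the entries of a low-rank $n\times n$ matrix is observed, and that the observations are perturbed by arbitrary noise of Euclidean norm $\delta$. Cand\`es and Plan showed that nuclear-norm minimization then has error $O(\sqrt{n/p}\,\delta)$, whereas an oracle which knows the singular spaces has error about $\delta/\sqrt p$. They asked whether this gap can be closed.

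We show that it can. If the matrix has rank $r$ and coherence $\mu$, and $np\ge C\mu r(\mu r+\log n)$, then a convex program which adds row and column corrections to nuclear-norm minimization has error at most $30\,\delta/\sqrt p$. The noise may depend on the sample, the singular values are unrestricted, and the program needs neither the rank nor the noise level. We also determine the worst-case error of the unmodified program. For bounded $\mu r$ it is of order $\min\{(n/p)^{1/4},p^{-3/4}\}\,\delta$, with upper and lower bounds that match up to constants.
\end{abstract}

\section{Introduction}

Consider a large table of low rank, of which we see a few entries chosen at random. An opponent, who knows which entries we see, alters them within a fixed budget. How much damage can this do to our estimate of the whole table? If the table is $n\times n$, the observed fraction is $p$ and the budget is $\delta$ in Euclidean norm, then an error of order $\delta/\sqrt p$ is unavoidable, even for an oracle which knows the row and column spaces. The basic guarantee for nuclear-norm minimization, due to Cand\`es and Plan \cite{CP}, is larger by a factor $\sqrt n$.

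There has been reason to think that much of this loss is real. Krahmer and St\"oger \cite{KS} found matrices which fit the data, have no larger nuclear norm than the truth, and are nevertheless far from it. Such matrices need not be minimizers, however. A minimizer satisfies an optimality condition in every row and every column, and these conditions lead to two conclusions.

\begin{itemize}
\item {\em The oracle bound is attainable.} A small change to the convex program removes the factor $\sqrt n$ entirely. No logarithm, rank or condition number takes its place.
\item {\em Some change is necessary.} For bounded rank and coherence, the unmodified program loses a factor of order exactly $\min(np,1/p)^{1/4}$ against the oracle. This factor is unbounded, although it never exceeds $n^{1/8}$.
\end{itemize}

Section \ref{sec:exact} recalls the noiseless theory and proves the inequality on which the paper rests. Section \ref{sec:stable} contains the stability theorems, and Section \ref{sec:lower} constructs the worst-case noise for the unmodified program. Section \ref{sec:disc} says what remains open.

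We write $\|X\|$, $\|X\|_F$ and $\|X\|_*$ for the spectral, Frobenius and nuclear norms, $X^*$ for the transpose, and $\ip{X,Y}$ for the trace inner product. The rows and columns of $X$ are $X_{i\cdot}$ and $X_{\cdot j}$, and $X\circ Y$ is the entrywise product. The vector $1_F$ is the indicator of $F\subset[n]=\{1,\dots,n\}$, and $e_i=1_{\{i\}}$. The letters $C$ and $c$ denote positive absolute constants which may change from line to line.

\section{Noiseless Matrix Completion}
\label{sec:exact}

Let $M\in\R^{n\times n}$, $n\ge2$, be a fixed matrix of rank $r\ge1$ with compact singular value decomposition (SVD) $M=U\Sigma V^*$. We assume only the standard incoherence condition of \cite{CR},
\begin{equation}\label{eq:inc}
\|U_{i\cdot}\|_2^2\le\nu,\qquad \|V_{i\cdot}\|_2^2\le\nu\qquad(i\in[n]),\qquad \nu:=\mu r/n .
\end{equation}
Each position belongs to the sampled set $\Omega$ independently with probability $p$, and $\PO$ sets the entries outside $\Omega$ to zero.

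The noiseless problem is now well understood. After the work of Cand\`es and Recht \cite{CR}, Cand\`es and Tao \cite{CT}, Ding and Chen \cite{DC} and others, the recent preprints \cite{Har,Yan} show that nuclear-norm minimization is exact with high probability once $np\ge C\mu r\log n$. These proofs all construct a dual certificate at $M$. Our main theorem uses instead two simpler properties of the sample.

Put $E=UV^*$, $P_U=UU^*$ and $Q_U=I-P_U$, and define $P_V,Q_V$ likewise. Let $T$ be the space of matrices $UF^*+F'V^*$, so that $\PTp(X)=Q_UXQ_V$. Define the centered mask and its size by
\[
\Delta_{ij}=1_{(i,j)\in\Omega}-p,\qquad \lambda=\max\{1,\|\Delta\|\}.
\]
The two properties are as follows.
\begin{description}
\item[A1] $\frac p2\,\OpId\preceq\PT\PO\PT\preceq\frac{3p}2\,\OpId$ as operators on $T$.
\item[A2] $\lambda\nu\le10^{-4}p$.
\end{description}

\begin{theorem}[\cite{CR,BvH}]\label{th:known}
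There are absolute constants $C,C_0$ such that if $np\ge C\mu r\log n$, then with probability at least $1-n^{-10}$, property A1 holds and $\lambda\le C_0\sqrt{np}$.
\end{theorem}

The first assertion is \cite[Theorem 4.1]{CR}. The second is \cite[Corollary 3.12 and Remark 3.13]{BvH}, applied to the symmetric dilation of $\Delta$. It follows that A1 and A2 both hold with probability at least $1-n^{-10}$ when
\begin{equation}\label{eq:sample}
np\ge C\mu r(\mu r+\log n).
\end{equation}
For $\mu r=O(\log n)$ this is the optimal order for exact recovery. The same conclusion holds, with probability $1-2n^{-8}$, for a uniformly random set of $m=pn^2$ entries as in \cite{CP}, because the event $|\Omega|=m$ has probability at least $1/(n^2+1)$.

\subsection{Geometry of the error}

Let $X$ be any matrix, with compact SVD $\hat U\hat\Sigma\hat V^*$. Put $H=X-M$, $H_T=\PT(H)$ and $H_\perp=\PTp(H)$. Then
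\[
H_\perp=AB^*,\qquad A=Q_U\hat U\hat\Sigma^{1/2},\qquad B=Q_V\hat V\hat\Sigma^{1/2},
\]
where $A=B=0$ if $X=0$. We measure how these factors are spread over the rows and columns by
\[
x_i=\|A_{i\cdot}\|_2^2,\qquad y_j=\|B_{j\cdot}\|_2^2 .
\]
The first lemma expresses $x$ and $y$ through a subgradient at $X$. When that subgradient is supported on $\Omega$, the main terms involve only observed entries of $H$.

\begin{lemma}\label{le:diag}
We have $\|AA^*\|_F,\|BB^*\|_F\le\|H\|_F$. Moreover, for every $G\in\partial\|X\|_*$,
\[
x_i=\ip{H_{i\cdot},G_{i\cdot}}+\xi_i,\qquad y_j=\ip{H_{\cdot j},G_{\cdot j}}+\eta_j,\qquad
\|\xi\|_2,\|\eta\|_2\le2\sqrt\nu\,\|H\|_F .
\]
\end{lemma}

\begin{proof}
A subgradient satisfies $\|G\|\le1$ and $G\hat V=\hat U$, so $XG^*=\hat U\hat\Sigma\hat U^*$. Since $Q_UM=0$, we get $AA^*=Q_UWQ_U$ with $W=HG^*$, and $\|W\|_F\le\|H\|_F$. Now
\[
Q_UWQ_U=W-WP_U-P_UWQ_U .
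\]
The $i$th diagonal entry of $W$ is $\ip{H_{i\cdot},G_{i\cdot}}$. By \eqref{eq:inc}, those of the other two terms are at most $\sqrt\nu\|W_{i\cdot}\|_2$ and $\sqrt\nu\|(WQ_U)_{\cdot i}\|_2$ in magnitude. This proves the claims for $A$, and transposition gives those for $B$.
\end{proof}

Entry sampling does not have the restricted isometry property. The next lemma shows that the failure of its lower half is controlled by $x$ and $y$.

\begin{lemma}\label{le:key}
Under A1, every matrix $X$ obeys
\[
\frac p4\|H\|_F^2\le\|\PO(H)\|_F^2+37\lambda\bigl(\|x\|_2^2+\|y\|_2^2\bigr)+16\lambda\nu\|H\|_F^2 .
\]
\end{lemma}

\begin{proof}
Write $D^2=\|x\|_2^2+\|y\|_2^2$. We begin with a known inequality \cite{CL}, related to the spectral-gap method of \cite{BJ}:
\begin{equation}\label{eq:gap}
\Bigl|\|\PO(AB^*)\|_F^2-p\|AB^*\|_F^2\Bigr|
=\Bigl|\sum_{i,j}\Delta_{ij}\ip{A_{i\cdot}\otimes A_{i\cdot},B_{j\cdot}\otimes B_{j\cdot}}\Bigr|
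\le\lambda\|x\|_2\|y\|_2 .
\end{equation}
It holds for any two factors whose squared row norms are bounded by $x$ and $y$. Next, the orthogonal decomposition $\PT(F)=FP_V+P_UFQ_V$ and A1 give, for every matrix $F$,
\begin{gather}
\|\PT(F)\|_F^2\le\|FV\|_F^2+\|U^*F\|_F^2,\label{eq:split}\\
\|\PO(F)V\|_F\le\|\PT\PO(F)\|_F\le\sqrt{3p/2}\,\|\PO(F)\|_F.\label{eq:up}
\end{gather}

The main task is to bound $\PO(AB^*)V$. Multiplying $A$ and $B$ on the right by the same orthogonal matrix changes none of $AB^*$, $x$, $y$. We may therefore assume that the columns of $B$ are orthogonal. Let $\sigma_k=\|B_{\cdot k}\|_2^2$, so that $\sum_k\sigma_k^2=\|BB^*\|_F^2\le\|H\|_F^2$. Split $A=A'+A''$ at a threshold which depends on the row:
\[
A'_{ik}=\begin{cases}A_{ik},& p\sigma_k<\lambda x_i,\\ 0,&\text{otherwise.}\end{cases}
\]
For the first part, $p\|A'B^*\|_F^2=\sum_{i,k}p\sigma_k(A'_{ik})^2\le\lambda\|x\|_2^2$. Hence \eqref{eq:gap} gives $\|\PO(A'B^*)\|_F^2\le\frac32\lambda D^2$, and by \eqref{eq:up},
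\begin{equation}\label{eq:first}
\|\PO(A'B^*)V\|_F\le\tfrac32\sqrt{p\lambda}\,D .
\end{equation}
For the second part, define
\[
f_{ik}=\sum_{j:(i,j)\in\Omega}B_{jk}V_{j\cdot}=\sum_j\Delta_{ij}B_{jk}V_{j\cdot}.
\]
The two sums agree because $B^*V=0$. Thus
\begin{equation}\label{eq:f}
\sum_i\|f_{ik}\|_2^2=\|\Delta\operatorname{diag}(B_{\cdot k})V\|_F^2\le\lambda^2\nu\sigma_k .
\end{equation}
Row $i$ of $\PO(A''B^*)V$ is $\sum_kA''_{ik}f_{ik}$, and only indices with $x_i\le p\sigma_k/\lambda$ contribute. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:second}
\|\PO(A''B^*)V\|_F^2\le\sum_k\ \sum_{i:\,x_i\le p\sigma_k/\lambda}x_i\|f_{ik}\|_2^2
\le p\lambda\nu\sum_k\sigma_k^2\le p\lambda\nu\|H\|_F^2 .
\end{equation}
Adding \eqref{eq:first} and the square root of \eqref{eq:second} bounds $\|\PO(H_\perp)V\|_F$. The same bound holds for $\|U^*\PO(H_\perp)\|_F$ by transposition, so \eqref{eq:split} yields
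\begin{equation}\label{eq:cross}
\|\PT\PO(H_\perp)\|_F^2\le2p\lambda\bigl(\tfrac32D+\sqrt\nu\|H\|_F\bigr)^2\le p\lambda\bigl(9D^2+4\nu\|H\|_F^2\bigr).
\end{equation}
Finally, by A1 and \eqref{eq:gap},
\begin{align*}
\|\PO(H)\|_F^2&=\|\PO(H_T)\|_F^2+2\ip{H_T,\PT\PO(H_\perp)}+\|\PO(H_\perp)\|_F^2\\
&\ge\frac p4\|H_T\|_F^2-\frac4p\|\PT\PO(H_\perp)\|_F^2+p\|H_\perp\|_F^2-\frac\lambda2D^2 .
\end{align*}
Inserting \eqref{eq:cross} proves the lemma.
\end{proof}

The last lemma controls the total size $s=\frac12(\|x\|_1+\|y\|_1)$. It is needed only for the unmodified program.

\begin{lemma}\label{le:cone}
We have $\|H_\perp\|_F\le\|H_\perp\|_*\le s$. If $\|X\|_*\le\|M\|_*$, then $s\le-\ip{E,H}$.
\end{lemma}

\begin{proof}
First, $\|AB^*\|_*\le\|A\|_F\|B\|_F\le s$. Next, with $\hat A=\hat U\hat\Sigma^{1/2}$ and $\hat B=\hat V\hat\Sigma^{1/2}$,
\[
\ip{E,X}=\ip{U^*\hat A,V^*\hat B}\le\tfrac12\bigl(\|U^*\hat A\|_F^2+\|V^*\hat B\|_F^2\bigr)=\|X\|_*-s .
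\]
It remains to use $\|M\|_*=\ip{E,M}$.
\end{proof}

\section{Optimally Stable Matrix Completion}
\label{sec:stable}

We now observe $\PO(Y)$, where $Y=M+Z$ and $\|\PO(Z)\|_F\le\delta$. The noise $Z$ may depend on both $M$ and $\Omega$. Cand\`es and Plan studied the solutions $\hat M$ of
\begin{equation}\label{eq:CP}
\begin{array}{ll}\text{minimize}&\|X\|_*\\ \text{subject to}&\|\PO(X-Y)\|_F\le\delta .\end{array}
\end{equation}
Given the lower bound in A1 and a suitable dual certificate, they proved \cite[Theorem 7]{CP} that
\begin{equation}\label{eq:CPbound}
\|\hat M-M\|_F\le4\sqrt{(2+p)n/p}\;\delta+2\delta .
\end{equation}
They asked whether matrix completion admits the estimate $Cp^{-1/2}\delta$ which a restricted isometry would give.

To obtain it, we explain the residual by a row correction $R$ and a column correction $S$:
\begin{equation}\label{eq:new}
\begin{array}{ll}\text{minimize}&\displaystyle\|X\|_*+\gamma\sum_i\|R_{i\cdot}\|_2+\gamma\sum_j\|S_{\cdot j}\|_2\\
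\text{subject to}&\PO(X+R+S)=\PO(Y),\end{array}
\qquad\gamma=\lambda^{-1/2}.
\end{equation}
This is a semidefinite program. Its one parameter is computed from $\Omega$ and $p$. Our main result is the following.

\begin{theorem}\label{th:main}
Assume A1 and A2, which hold with probability at least $1-n^{-10}$ under \eqref{eq:sample}. Then for every $Z$, every solution $(\tilde M,R,S)$ of \eqref{eq:new} obeys
\[
\|\tilde M-M\|_F\le\frac{30}{\sqrt p}\,\|\PO(Z)\|_F .
\]
\end{theorem}

No estimator can improve this worst-case bound by more than a constant (Section \ref{sec:oracle}). The proof is deterministic, and applies unchanged to rectangular matrices if $\nu$ bounds the squared row norms of both $U$ and $V$.

We know of no earlier polynomial-time estimator with this guarantee. The closest result is due to Kelner, Li, Liu, Sidford and Tian \cite{KLLST}. They take a matrix $Z$ fixed {\em before} sampling, with $\|Z\|_F\le\varepsilon$. For incoherent $M$ they obtain error $r^{3/2+o(1)}\varepsilon$ from $nr^{2+o(1)}$ samples, up to logarithms, and they raise the possibility of error $O(\varepsilon)$. In their model $\mathbb E\|\PO(Z)\|_F^2\le p\varepsilon^2$, so Theorem \ref{th:main} and Markov's inequality give error $300\,\varepsilon$ with probability at least $0.98$. Their algorithm is much faster than ours, but does not address noise chosen after the sample.

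Other earlier results are designed for random noise, for which they can be smaller than $p^{-1/2}\delta$. The bounds of \cite{KLT,NW} contain a term which does not vanish with the noise. Those of \cite{KMO,CCFMY} depend on the condition number and require the noise to be small relative to the least nonzero singular value.

Column penalties like that in \eqref{eq:new} have been used to remove a few grossly corrupted columns \cite{XCS,CXCS,KloppLT}. Here the noise has no sparsity, and the penalties serve to keep every row and column of the Lagrange multiplier short. Extracting row bounds from first-order conditions has a precedent in the work of Ge, Lee and Ma \cite{GLM} on a nonconvex objective.

The same method improves \eqref{eq:CPbound} with no change to the program.

\begin{theorem}\label{th:CP}
Under \eqref{eq:sample}, with probability at least $1-2n^{-10}$, for all $\delta\ge0$ and all $Z$ with $\|\PO(Z)\|_F\le\delta$, every solution of \eqref{eq:CP} obeys
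\[
\|\hat M-M\|_F\le C\min\Bigl\{\Bigl(\frac np\Bigr)^{1/4},\ \frac{(\mu r^2)^{1/4}}{p^{3/4}}\Bigr\}\,\delta .
\]
\end{theorem}

Thus the factor in \eqref{eq:CPbound} may be replaced by its square root. This should be compared with the result of Krahmer and St\"oger \cite{KS}, stated there for sampling with replacement. In our normalization, they find noise and a feasible $X$ with $\|X\|_*\le\|M\|_*$ and $\|X-M\|_F\ge c\sqrt r\,\delta/p$. No argument which uses only feasibility and this norm comparison can go below their bound. Theorem \ref{th:CP} shows that the minimizers themselves can be polynomially closer.

For large $\mu r$, condition \eqref{eq:sample} is stronger than what exact recovery needs. A weaker improvement holds in the full range. Its proof, alone among those in this paper, relies on the preprint \cite{Har}.

\begin{theorem}\label{th:full}
If $np\ge C\mu r\log n$, then with probability at least $1-n^{-3}$, for all $\delta$ and $Z$ as above, every solution of \eqref{eq:CP} obeys
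\[
\|\hat M-M\|_F\le C\,\frac{\sqrt r}{p}\Bigl[\sqrt p+\Bigl(\frac{p\log n}{r}\Bigr)^{1/4}+\Bigl(\frac{\mu r\log n}{np}\Bigr)^{1/2}\Bigr]\delta .
\]
\end{theorem}

The right side is always $O(\sqrt{n/(p\log n)}\,\delta)$. It is $o(\sqrt r\,\delta/p)$ when $p\log n\to0$ and $np/(\mu r\log n)\to\infty$.

\subsection{Proof of Theorem \ref{th:main}}

Take $X=\tilde M$ in Section \ref{sec:exact}, and put $\varepsilon=\|\PO(Z)\|_F$. The objective in \eqref{eq:new} is finite and convex, and the constraint is affine. Hence there is a multiplier $G=\PO(G)$ which is a subgradient of each of the three terms of the objective. Thus $G\in\partial\|X\|_*$, every row and column of $G$ has norm at most $\gamma$, and
\[
\gamma R_{i\cdot}=\|R_{i\cdot}\|_2\,G_{i\cdot},\qquad \gamma S_{\cdot j}=\|S_{\cdot j}\|_2\,G_{\cdot j}.
\]
In particular $\ip{R_{i\cdot},G_{i\cdot}}=\gamma\|R_{i\cdot}\|_2$, and $S_{ij}G_{ij}\ge0$ for every entry. Since $H=Z-R-S$ on $\Omega$, Lemma \ref{le:diag} gives
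\[
x_i+\gamma\|R_{i\cdot}\|_2\le\gamma\|\PO(Z)_{i\cdot}\|_2+\xi_i .
\]
Both terms on the left are nonnegative. Take $\ell_2$ norms over $i$, divide by $\gamma$, and repeat the argument for the columns. With
\[
\rho=\varepsilon+2\sqrt{\lambda\nu}\,\|H\|_F,
\]
we find that $\sqrt\lambda\|x\|_2$, $\sqrt\lambda\|y\|_2$, $\|R\|_F$ and $\|S\|_F$ are all at most $\rho$. Therefore
\begin{equation}\label{eq:close}
\|\PO(H)\|_F\le3\rho,\qquad\lambda\bigl(\|x\|_2^2+\|y\|_2^2\bigr)\le2\rho^2 .
\end{equation}
Lemma \ref{le:key} now gives $\frac p4\|H\|_F^2\le(9+74+4)\rho^2$. By A2,
\[
\sqrt p\,\|H\|_F\le18.7\rho\le18.7\,\varepsilon+0.374\sqrt p\,\|H\|_F,
\]
and so $\sqrt p\,\|H\|_F\le30\,\varepsilon$. \qed

\subsection{Proof of Theorem \ref{th:CP}}

Work on the event of Theorem \ref{th:known} and take $X=\hat M$. As in \cite{CP}, the feasibility of $M$ gives $\|X\|_*\le\|M\|_*$ and $\|\PO(H)\|_F\le2\delta$. In addition, $X$ has the least nuclear norm among matrices which agree with it on $\Omega$. Hence some $G\in\partial\|X\|_*$ is supported on $\Omega$. Its rows and columns have norm at most one, so Lemma \ref{le:diag} gives
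\begin{equation}\label{eq:xy}
\|x\|_2,\ \|y\|_2\le2\delta+2\sqrt\nu\,\|H\|_F .
\end{equation}
Thus \eqref{eq:close} holds with $\varepsilon=2\sqrt\lambda\,\delta$, and the preceding calculation yields
\begin{equation}\label{eq:quarter}
\|H\|_F\le60\sqrt{\lambda/p}\;\delta\le C(n/p)^{1/4}\delta .
\end{equation}
This is the first bound. Together with A2, it shows that $\sqrt\nu\|H\|_F\le\delta$ and $\|x\|_2,\|y\|_2\le4\delta$.

For the second bound we need two facts about $\Delta\circ E$. For unit vectors $\alpha,\beta$, the Cauchy--Schwarz inequality and \eqref{eq:inc} give
\[
\alpha^*(\Delta\circ E)\beta=\sum_k(\alpha\circ U_{\cdot k})^*\Delta(\beta\circ V_{\cdot k})\le\lambda\nu ,
\]
so $\|\Delta\circ E\|\le p/2$. Next, $\varphi=\|\PT(\Delta\circ E)\|_F$ is a convex function of the sampling indicators, with Lipschitz constant at most $\max|E_{ij}|\le\nu$. Since $\|\PT(e_ie_j^*)\|_F^2\le2\nu$, we have $\mathbb E\varphi^2\le2pr\nu$. The convex concentration inequality $\mathbb P(\varphi>\mathbb E\varphi+\nu t)\le e^{-t^2/2}$ \cite[Theorem 6.10]{BLM}, with $t=\sqrt{20\log n}$, shows that $\varphi\le2\sqrt{pr\nu}$ with probability at least $1-n^{-10}$.

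Now $pE=\PO(E)-\Delta\circ E$, and $\|\PO(E)\|_F^2\le3pr/2$ by A1. Lemma \ref{le:cone} gives
\[
ps\le-\ip{\PO(E),H}+\ip{\Delta\circ E,H_T}+\ip{\Delta\circ E,H_\perp}
\le\sqrt{6pr}\,\delta+2\sqrt{pr}\,\delta+\frac{ps}2 .
\]
Hence $\|H_\perp\|_F\le s\le9\sqrt{r/p}\,\delta$.

To bound $H_T$, take $f_{ik}$ and $\sigma_k$ from the proof of Lemma \ref{le:key} and put $g_i=\sum_k\|f_{ik}\|_2^2$. Applying \eqref{eq:up} to $F=e_i(B_{\cdot k})^*$ gives $\|f_{ik}\|_2^2\le3p\sigma_k/2$. Since $\sum_k\sigma_k=\|y\|_1\le2s$, we get $\|g\|_\infty\le3ps$. By \eqref{eq:f}, $\|g\|_1\le2\lambda^2\nu s\le Cp\mu rs$. Therefore
\[
\|\PO(H_\perp)V\|_F^2\le\sum_ix_ig_i\le\|x\|_2\sqrt{\|g\|_1\|g\|_\infty}\le Cp\sqrt{\mu r}\,s\delta .
\]
By transposition and \eqref{eq:split}, a bound of the same form holds for $\|\PT\PO(H_\perp)\|_F^2$. Finally, A1 and \eqref{eq:up} give
\[
\frac p2\|H_T\|_F\le\|\PT\PO(H_T)\|_F\le\sqrt{6p}\,\delta+\|\PT\PO(H_\perp)\|_F .
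\]
Thus $\|H\|_F^2\le s^2+C(\delta^2+\sqrt{\mu r}\,s\delta)/p\le C\sqrt{\mu r^2}\,p^{-3/2}\delta^2$. \qed

\subsection{Proof of Theorem \ref{th:full}}

Let $\mathcal D=\OpId-p^{-1}\PT\PO\PT$ on $T$, and let $\Lambda_K=p^{-1}\PO\sum_{l=0}^{K-1}\mathcal D^l(E)$ with $K=\lfloor\log_4(2n)\rfloor$. Theorem 2.1 of \cite{Har} states that, under our hypothesis, $\|\mathcal D\|\le1/16$ and $\|\PTp(\Lambda_K)\|\le3/8$ with probability at least $1-(2n)^{-3}$. On this event A1 holds. The sum $\Lambda$ of the full series obeys $\PT(\Lambda)=E$, $\|\Lambda\|_F\le2\sqrt{r/p}$ and $\|\Lambda-\Lambda_K\|_F\le2\cdot16^{-K}\sqrt{r/p}\le1/8$. So $\|\PTp(\Lambda)\|\le1/2$, and Lemma \ref{le:cone} gives
\[
s\le-\ip{\Lambda,H}+\ip{\PTp(\Lambda),H_\perp}\le4\sqrt{r/p}\,\delta+s/2,
\]
that is, $s\le8\sqrt{r/p}\,\delta$. Since $(H_\perp)_{ij}^2\le x_iy_j$, we have $\|\PO(H_\perp)\|_F^2\le ps^2+x^*\Delta y$. Together with $\sqrt{p/2}\,\|H_T\|_F\le2\delta+\|\PO(H_\perp)\|_F$, this yields
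\begin{equation}\label{eq:master}
p\|H\|_F^2\le16\delta^2+5ps^2+4x^*\Delta y .
\end{equation}

With probability at least $1-n^{-10}$, for every $k$, every submatrix of $\Delta$ with at most $k$ rows and $k$ columns has norm at most $C\sqrt{k\log n}$. Indeed, Hoeffding's inequality gives $\mathbb P(|\alpha^*\Delta\beta|>t)\le2e^{-2t^2}$ for fixed unit vectors. It suffices to take a union bound over $k\le n$ and over at most $(9n)^{2k}$ pairs drawn from $1/4$-nets on the possible supports.

Put $\theta=\max(\|x\|_2,\|y\|_2)\le2s$. If $\theta>0$, let $k=\lceil4s^2/\theta^2\rceil$. As in \cite{CRT}, sort $x$ in decreasing order and cut it into blocks of length $k$. The $\ell_2$ norms of the blocks sum to at most $\theta+\|x\|_1/\sqrt k\le2\theta$, and likewise for $y$. Hence $x^*\Delta y\le C\sqrt{\log n}\,s\theta$, which is also true when $\theta=0$. Inequality \eqref{eq:xy} did not use A2, so \eqref{eq:master} becomes
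\[
p\|H\|_F^2\le Cr\delta^2+C\sqrt{(r\log n)/p}\;\delta\,\bigl(\delta+\sqrt\nu\|H\|_F\bigr).
\]
Solving this quadratic inequality proves the theorem. \qed

\subsection{Comparison with the oracle bound}
\label{sec:oracle}

Cand\`es and Plan computed that least squares on $T$ has worst-case error about $p^{-1/2}\delta$. No other use of this information does better. Under A1, choose $t>0$ with $\|\PO(tE)\|_F=\delta$. The matrices $M$ and $M+2tE$ have the same singular spaces, and both are consistent with the data $\PO(M+tE)$. For one of them, any estimator makes an error of at least
\[
\|tE\|_F\ge\sqrt{2/3}\;p^{-1/2}\delta .
\]
Thus \eqref{eq:new} is within a factor $37$ of the best worst-case error available to an estimator which is told $U$, $V$ and $\delta$.

\section{Worst-Case Noise}
\label{sec:lower}

We now show that \eqref{eq:CP} does not attain the oracle bound.

\begin{theorem}\label{th:lower}
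Let $\mu\ge4$, $r\ge1$, $np\ge C\mu r\log n$ and $p\le1/10$. Put $\Phi=\min\{(n/p)^{1/4},p^{-3/4}\}$. There is a fixed matrix $M$ of rank $r$ obeying \eqref{eq:inc} for which the following holds with probability at least $1-n^{-1}-e^{-\sqrt{np}}$. For every sufficiently small $\delta>0$, there is $Z$ with $\|\PO(Z)\|_F\le\delta$ such that every solution of \eqref{eq:CP} obeys
\[
\|\hat M-M\|_F\ge c\max\bigl\{\Phi,\ \sqrt{\mu r/n}\;\Phi^2\bigr\}\,\delta .
\]
\end{theorem}

The first term shows that Theorem \ref{th:CP} is sharp for bounded $\mu r$, and for every rank it covers when $p\le n^{-1/2}$. In the latter range the second term equals $(\mu^2r^2/np)^{1/4}(n/p)^{1/4}$. Hence the bound \eqref{eq:quarter} is false without the condition $np\ge c\mu^2r^2$.

We borrow from \cite{KS} the idea of placing the error in one row and paying for it with a multiple of $-E$. To make such an error optimal, we construct its Lagrange multiplier out of doubly stochastic matrices. Below, sets of positions are viewed as bipartite graphs.

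\begin{lemma}\label{le:ds}
Let $\Gamma$ contain each position of $[k]\times[k]$ independently with probability $q$.
\begin{enumerate}
\item[(i)] With probability at least $1-2e^{-k/2}$, for every perfect matching $\pi$ of $[k]\times[k]$, the set $\Gamma\cup\pi$ supports a doubly stochastic matrix of Frobenius norm at most $15/\sqrt q$.
\item[(ii)] If $k\le n$ and $qk\ge12\log n$, then with probability at least $1-6n^{-4}$, the graph $\Gamma$ is connected and is exactly the support of a doubly stochastic matrix of Frobenius norm at most $16/\sqrt q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $k_0=32/q$. If $k\le k_0$, use the permutation matrix of $\pi$. Otherwise, by Chernoff's inequality, the following two facts hold outside an event of probability $e^{-qk^2}+4^ke^{-2k}\le2e^{-k/2}$. First, $|\Gamma|\le3qk^2$. Second, every rectangle $I\times J$ with $|I||J|\ge k_0k/2$ contains at least $q|I||J|/2$ points of $\Gamma$.

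Relabel the columns so that $\pi$ is the diagonal. Consider the nonnegative matrices supported on $\Gamma\cup\pi$ with Frobenius norm at most $15/\sqrt q$. Their vectors of row and column sums form a compact convex set. By separation, this set contains the all-ones vector provided that, for all $\alpha,\beta\in\R^k$,
\begin{equation}\label{eq:sep}
\sum_i(\alpha_i-\beta_i)\le\frac{15}{\sqrt q}\Bigl(\sum_{(i,j)\in\Gamma\cup\pi}(\alpha_i-\beta_j)_+^2\Bigr)^{1/2}.
\end{equation}
For $\theta\in\R$, let $I_\theta=\{i:\alpha_i>\theta\}$ and $J_\theta=\{j:\beta_j\le\theta\}$. Let $F$ be the union of those sets $I_\theta$ and $J_\theta$ which have fewer than $k_0$ elements. Each family is nested, so $|F|\le2k_0$. We claim that
\[
|I_\theta|+|J_\theta|-k\le|I_\theta\cap J_\theta\cap F|+\frac4{qk}\,|\Gamma\cap(I_\theta\times J_\theta)| .
\]
If either set has fewer than $k_0$ elements, then $I_\theta\cap J_\theta\subset F$ and the first term suffices. Otherwise, if the left side is positive, the larger set has at least $k/2$ elements. The second term is then at least $\min(|I_\theta|,|J_\theta|)$, which suffices. Integrating over $\theta$ gives
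\[
\sum_i(\alpha_i-\beta_i)\le\sum_{i\in F}(\alpha_i-\beta_i)_++\frac4{qk}\sum_{(i,j)\in\Gamma}(\alpha_i-\beta_j)_+ .
\]
The Cauchy--Schwarz inequality proves \eqref{eq:sep}, since $8+4\sqrt3<15$.

(ii) The probability that $\Gamma$ misses some $a\times(k-a)$ rectangle with $1\le a<k$ is at most $2\sum_{a\ge1}(k^2e^{-qk/2})^a\le4n^{-4}$. If it misses none, K\"onig's theorem shows that every edge extends to a perfect matching. The graph is then connected, since a proper component would have equally many rows and columns and would produce such a rectangle. Take the matrix from (i) with $\pi\subset\Gamma$, and form a convex combination giving a small positive weight to the average of all perfect matchings in $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

{\em The matrix.} Set
\[
d=np,\quad\tau=\sqrt{d+pd^2},\quad h=\lfloor\mu r/2\rfloor^{1/2},\quad m=\lfloor n/(2r)\rfloor,\quad N=n-(r-1)m\ge n/2 .
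\]
Let $L=\{2,\dots,N-h^2+1\}$ and $w=he_1+1_L$, so that $\|w\|_2^2=N$. Divide the last $n-N$ indices into sets $F_1,\dots,F_{r-1}$ of size $m$, and put
\[
M=w1_{[N]}^*+\sum_{l=1}^{r-1}1_{F_l}1_{F_l}^* .
\]
This matrix has rank $r$, and \eqref{eq:inc} holds because $\max(h^2/N,1/m)\le\mu r/n$.

\medskip
{\em The sample.} Reveal row 1. Except with probability $2e^{-d/16}$, it has between $d/4$ and $2d$ observed columns in $[N]$. Divide them into a set $K$ of size $h^2$, a single column $j_0$, and a remainder $J$ of size $k\in[d/8,2d]$.

On $L\times J$, write $\Omega$ as the union of two independent samples $\Omega',\Omega''$ of equal density $q\ge p/2$. For each $j\in J$ in turn, scan the unused rows of $L$ until an entry of $\Omega'$ appears in column $j$, and match that row to $j$. At least $n/4$ rows are always available, so this succeeds except with probability $2de^{-d/8}$. Call the matching $\pi$ and its set of rows $I$. The sets $I'=L\setminus I$ and $J'=[N]\setminus(J\cup K)$ have the same size, at least $n/4$, and $j_0\in J'$.

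The scan reveals no edge outside $\pi$. It reveals nothing about $\Omega''$ or about columns outside $J$. A binomial variable exceeds twice its mean by $u$ with probability at most $e^{-u}$. Hence, except with probability $e^{-d}+e^{-\tau}$,
\begin{equation}\label{eq:count}
|\Omega\cap(I\times J)|\le k+2pk^2+d\le8\tau^2,\qquad|\Omega\cap(I\times K)|\le4pdh^2+\tau .
\end{equation}
Apply Lemma \ref{le:ds}(i) to $\Omega''$ and $\pi$ on $I\times J$. Apply Lemma \ref{le:ds}(ii) to $\Omega$ on $I'\times J'$ and on each $F_l\times F_l$. Assume also that A1 holds. For large $C$, all the exceptional events together have probability at most $n^{-1}+e^{-\sqrt d}$.

\medskip
{\em The multiplier.} Let $G$ consist of the doubly stochastic blocks just obtained, together with the value $1/h$ on $\{1\}\times K$, and zeros elsewhere. These blocks use disjoint rows and columns, and each has spectral norm one. Thus
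\[
G=\PO(G),\qquad\|G\|=1,\qquad\|G\|_F\le27\sqrt{r/p}.
\]
We have $G1_{[N]}=w$ and $G^*w=1_{[N]}$, and both $G$ and $G^*$ fix each $1_{F_l}$. So $GV=U$ and $G^*U=V$, and $G\in\partial\|M\|_*$. The directional derivative of the nuclear norm at $M$ therefore obeys
\[
\psi(H):=\ip{E,H}+\|\PTp(H)\|_*\ge\ip{G,H}\qquad\text{for all }H .
\]

\medskip
{\em The noise.} Let $t>h$ solve $t(t-h)=\tau$, so that $\max(h,\sqrt\tau)\le t\le h+\sqrt\tau$. Define
\[
a=te_1+1_I,\qquad b=\frac th1_K+1_J,\qquad H_0=ab^*-te_11_{[N]}^*,\qquad H_1=H_0-\frac{4\tau}{\sqrt{rp}}\,E .
\]
Then $Gb=a$ and $G^*a=b$. The same relations hold for $Q_Ua$ and $Q_Vb$, which consequently have equal norms. Since $\PTp(H_1)=(Q_Ua)(Q_Vb)^*$, it follows that $\psi(H_1)=\ip{G,H_1}$.

The first row of $H_0$ equals $\tau/h$ on $K$, zero on $J$, and $-t$ on $J'$. Of its entries in $J'$, only the one in column $j_0$ is observed. The other nonzero entries of $H_0$ equal $1$ on $I\times J$ and $t/h$ on $I\times K$. By \eqref{eq:count},
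\[
\|\PO(H_0)\|_F^2\le\tau^2+t^2+8\tau^2+(t/h)^2(4pdh^2+\tau)\le33\tau^2,
\]
where we used $t^2\le2h^2+2\tau$, $1\le h^2\le d$ and $pd\le\tau$. With A1 this gives $\|\PO(H_1)\|_F\le11\tau$. Moreover, $\ip{G,H_0}=t^2+k-th=\tau+k\le3\tau/\sqrt p$ and $\ip{G,E}=r$. Hence $\ip{G,H_1}\le-\tau\sqrt{r/p}$. Put
\[
\bar G=G/\|G\|_F,\qquad\delta_1=1700\,\tau,\qquad Z_1=\PO(H_1)+\delta_1\bar G .
\]
Then $\|Z_1\|_F^2\le121\tau^2-2\delta_1\tau/27+\delta_1^2\le\delta_1^2$. For $\epsilon>0$ we take $\delta=\epsilon\delta_1$ and $Z=\epsilon Z_1$.

\medskip
{\em The solutions.} Let $M+\epsilon H^\epsilon$ be any solution of \eqref{eq:CP}. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{\epsilon\downarrow0}\|H^\epsilon\|_F\ge t\sqrt n/2 .
\end{equation}
It suffices to prove this bound for every finite limit point $H$ of $H^\epsilon$. The matrix $M+\epsilon H_1$ is feasible, so by convexity
\[
\psi(H^\epsilon)\le\frac{\|M+\epsilon H^\epsilon\|_*-\|M\|_*}\epsilon\le\frac{\|M+\epsilon H_1\|_*-\|M\|_*}\epsilon\longrightarrow\psi(H_1).
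\]
Also $\|\PO(H)-Z_1\|_F\le\delta_1$. Consequently
\[
\psi(H_1)\ge\psi(H)\ge\ip{G,H}\ge\ip{G,Z_1}-\delta_1\|G\|_F=\ip{G,H_1}=\psi(H_1).
\]
Equality holds throughout. This forces $\PO(H)=\PO(H_1)$ and $\ip{G,\PTp(H)}=\|\PTp(H)\|_*$.

By the second identity, each right singular vector $z$ of $\PTp(H)$ with nonzero singular value satisfies $\|Gz\|_2=\|z\|_2$. Every block of $G$ is a contraction, so equality must hold in Jensen's inequality
\[
\sum_{i\in I'}\Bigl(\sum_{j\in J'}G_{ij}z_j\Bigr)^2\le\sum_{j\in J'}z_j^2 .
\]
This block has connected support, so $z$ is constant on $J'$. Each row of $\PTp(H)$ is thus constant on $J'$. From the form of the matrices in $T$, we conclude that
\[
(H-H_1)_{ij}=w_i(\alpha_i+\beta_j)\qquad\text{on }(\{1\}\cup I')\times J'
\]
for some vectors $\alpha,\beta$. The left side vanishes on $\Omega$. The graph of $\Omega$ on this rectangle is connected, row 1 being attached through $j_0$. Hence $H=H_1$ on the whole rectangle. In particular $H_{1j}\le-t$ for all $j\in J'$, which proves \eqref{eq:liminf}.

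The solutions were arbitrary. So for all small $\delta$, every solution has error at least $c(t\sqrt n/\tau)\,\delta$. The theorem follows from $t\ge\max(h,\sqrt\tau)$ and $n^2/\tau^2=(p/n+p^3)^{-1}\ge\Phi^4/2$. \qed

\medskip
With $r=h=1$, the same proof gives the lower bound $c\Phi\delta$ for the all-ones matrix. The loss therefore occurs even at the smallest possible rank and coherence.

\section{Discussion}
\label{sec:disc}

Under \eqref{eq:sample}, the lack of a restricted isometry costs only a constant in the worst case, provided that the row and column corrections are included. Without them, an opponent can concentrate the multiplier on a few rows and columns. For bounded rank and coherence, this is worth a factor $(\log n)^{1/4}$ at the minimal sample size and a factor $n^{1/8}$ at $p=n^{-1/2}$.

Three questions remain. We have not proved the oracle bound when $\mu r\log n\ll np\ll\mu^2r^2$, and Theorem \ref{th:lower} does not rule it out there for other programs. We have not determined the dependence on the rank in Theorem \ref{th:CP} when $p\gg n^{-1/2}$. Finally, for white noise of variance $\sigma^2$ the oracle has the smaller error $\sigma\sqrt{nr/p}$. It would be useful to have a single convex program which attains both this rate and that of Theorem \ref{th:main}.

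\end{document}
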